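# An Optimal Lifting Theorem for Randomized and Confidential Multi-Agent Contracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dütting, Ezra, Feldman and Kesselheim proved that, for XOS rewards, some contract has a pure Nash equilibrium (PNE) whose principal utility is within a constant factor of every coarse-correlated equilibrium (CCE) of every contract. Their proof gives the factor 112, and it requires the benchmark contract to be deterministic and public.

We remove both requirements and determine the optimal constant. The principal may draw the contract at random, correlate it with the recommended actions, and reveal to each agent only his own share. For XOS rewards and combinatorial actions, the worst-case gain over a deterministic contract with a PNE is exactly $\rho^\star=3.32567\ldots$. A contract and PNE achieving this factor, up to any accuracy, can be computed with polynomially many value and demand queries. We assume that each agent knows his own share and that the shares never sum to more than one. Without either assumption the gap is unbounded.

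## 1 Introduction

A principal who cannot observe the work of her team motivates its members by promising them shares of the reward. Most algorithms for this problem compete with the best pure Nash equilibrium of the best contract. Babaioff, Feldman and Nisan [BFN10] showed that the principal can earn more when the agents randomize. The Black-Box Lifting Theorem of Dütting, Ezra, Feldman and Kesselheim [DEFK25b] bounds this gain by a constant for XOS rewards, even when the agents' actions are correlated.

The principal can randomize too, and she need not publish what she pays. A worker on a platform typically knows his own bonus, but not who else was hired or on what terms. He may then work because he is sometimes pivotal, even on occasions when his share would not justify the effort. We determine how much this additional power is worth.

### 1.1 Model and Research Problem

We use the multi-agent combinatorial contracts model of [DEFK25a]. In a *confidential scheme*, the principal draws a contract and an action profile from a joint distribution. The shares always sum to at most one. Conditional on his own share, no agent can gain by switching to a fixed set of actions.

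Confidential schemes include every CCE of a fixed contract with total share at most one, public lotteries over such equilibria, and Bayes–Nash equilibria of private random offers. We compare them with $\mathrm{OPT}$, the principal's highest utility in a PNE of a deterministic contract.

### 1.2 Our Contribution

**Lifting Theorem for Confidential Schemes** (Theorem 3.1). For XOS rewards, every confidential scheme gives the principal at most $\rho^\star\cdot\mathrm{OPT}$, where $\rho^\star=3.32567\ldots$ is defined in (3). The lifting can be carried out in polynomial time with value and demand oracles.

For deterministic contracts this lowers the factor of [DEFK25b] from 112 to less than 3.326. It also transfers every approximation guarantee proved against $\mathrm{OPT}$ to the larger benchmark.

**Tightness Theorem** (Theorem 4.1). No constant smaller than $\rho^\star$ is possible.

Table 1 summarizes the results, including two examples showing that both assumptions in the definition are needed. Tightness concerns confidential schemes and XOS rewards. We do not claim it for deterministic contracts or for submodular rewards.

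| Benchmark | Worst-case gap to $\mathrm{OPT}$ for XOS rewards |
|---|---|
| One public contract, any CCE | at most 112 [DEFK25b]; now at most $\rho^\star$ |
| Confidential schemes | exactly $\rho^\star$ (Theorems 3.1 and 4.1) |
| Agents do not see their own shares | $\Omega(\sqrt n)$ (Proposition 5.1) |
| Shares may sum to more than one | $\Omega(\log m)$ (Proposition 5.2) |

*Table 1. Here $n$ is the number of agents and $m$ is the number of actions.*

### 1.3 Challenges and Techniques

**Conditioning on the contract fails.** The proof in [DEFK25b] scales a contract under which no agent wants to drop out. In a confidential scheme, the realized contract need not have this property. We instead add the agents' incentive constraints to the principal's utility, with multipliers, and bound the sum in every realization. An agent's multipliers may depend only on his own share.

**Merging and sampling.** Fixing the ratios of the shares turns the team into a single agent. This bounds the reward of every profile in terms of $\mathrm{OPT}$ and the square roots of the agents' costs. Applying the bound to a random subteam makes it sharp for agents with small shares.

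**Two extremal situations.** In one, a single agent receives almost the whole reward. In the other, many agents receive tiny shares. Balancing the two determines $\rho^\star$, and the lower bound mixes them. Showing that intermediate situations are no worse reduces, by convexity, to evaluating explicit functions at finitely many points. This is done in the appendix.

### 1.4 Further Related Work

**Lifting.** The closest work is [DEFK25b]. We take from it the combination of the dropout deviation with an XOS clause, and the use of a second deviation for a highly paid agent. For subadditive rewards, Ezra, Feldman, Molina and Schlesinger [EFMS26] recently showed that the gap between CCE and PNE under deterministic contracts is $\Theta(\sqrt n)$.

**Randomized and private contracts.** Halac, Lipnowski and Rappoport [HLR21] use private random offers to obtain unique implementation when efforts are complements. Rahman and Obara [RO10] and Cacciamani, Bernasconi, Castiglioni and Gatti [CBCG24] let an agent's payment depend on recommendations that he does not see. The latter prove an unbounded gap for general rewards, and Proposition 5.1 uses the same device. Dütting, Li, Talgam-Cohen and Wu [DLTW26] study the disclosure of a state that affects the reward.

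**Tools.** The potential function comes from [VDPP24, DEFK25a], and square roots of costs appear in [DEFK23, DEFK25a]. A reduction to one agent with costs inflated by a factor $n$ appears in [CBCG24]; our merged instances are a weighted version of it. The envelope argument and the equal-revenue ladders follow [DRT19].

## 2 Preliminaries

**Contracts.** Agents $i\in[n]$ own disjoint finite sets of actions $A_i$, whose union $A$ has size $m$. For a profile $S\subseteq A$, write $S_i=S\cap A_i$ and $S_{-i}=S\setminus A_i$. The cost function $c$ is additive and nonnegative. The reward $f$ is *XOS*, meaning that it is a maximum of nonnegative additive functions, called clauses. Every normalized monotone submodular function is XOS.

Under a contract $\vec\alpha\in[0,1]^n$, agent $i$ gets $\alpha_if(S)-c(S_i)$ and the principal gets $(1-\sum_i\alpha_i)f(S)$. A profile is a PNE if no agent gains by changing his own set. A value oracle returns $f(S)$. A demand oracle returns a set maximizing $f$ minus given additive prices. We use the convention $0/0=0$.

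**Definition 2.1 (Confidential Scheme).** A *confidential scheme* is a finitely supported distribution over pairs $(\vec\alpha,S)$ with $\sum_i\alpha_i\le1$ such that, for every $i$ and every $T\subseteq A_i$,
$$\mathbf E\big[\alpha_if(S)-c(S_i)\mid\alpha_i\big]\ \ge\ \mathbf E\big[\alpha_if(S_{-i}\cup T)-c(T)\mid\alpha_i\big].\tag{1}$$
Its *value* is $\mathbf E[(1-\sum_i\alpha_i)f(S)]$.

When $\vec\alpha$ is deterministic, (1) is the definition of a CCE. Taking $T=\emptyset$ shows that $c(S_i)=0$ whenever $\alpha_i=0$.

**Auxiliary functions.** For $y\ge0$ and $x\in[0,1)$, let
$$\ell(y)=\max_{0<\eta\le1}\big[(1-\eta)y+\ln\eta\big],\qquad v(x)=\sum_{j\ge0}\frac{x^j}{j+1}.$$
Thus $\ell(y)=0$ for $y\le1$, $\ell(y)=y-1-\ln y$ for $y\ge1$, and $v(x)=-\ln(1-x)/x$ for $x>0$.

For $z\ge0$, define $G(z)\ge1$ by $\ell(G(z))=z^2$. Taking $\eta=1-x$ gives
$$G(z)\le v(x)+z^2/x\qquad(0<x<1),\tag{2}$$
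with equality at $x=1-1/G(z)$ when $z>0$. Differentiation gives
$$G'=\frac{2zG}{G-1},\qquad G'(0)=\sqrt2,\qquad G''=\frac{2G}{G-1}-\frac{4G\,\ell(G)}{(G-1)^3}.$$
Since $\frac{(y-1)^2}{2y}\le\ell(y)\le\frac{(y-1)^2}{2}$ for $y\ge1$, we have $0\le G''\le2$.

**Constants.** Let $\kappa=\min_x v(x)/x\approx2.455407$, attained at $x_0\approx0.715332$. Let $\rho_0\approx3.146193$ solve $\ell(\rho_0)=1$. Define $\mu\in(0,\frac12)$ and $\rho^\star$ by
$$\rho^\star\ =\ \rho_0+\mu\ =\ \kappa\cdot\frac{4(1+\mu)^3}{27\mu}.\tag{3}$$
The last expression decreases on $(0,\frac12)$, so the solution is unique. It is $\mu\approx0.179477$ and $\rho^\star\approx3.325670$. Put $P=\rho^\star/\kappa\approx1.354427$ and $\theta=1.4$.

Finally, for $W>0$ and $X\ge0$, let
$$\Psi(W,X)=\begin{cases}W\,v(X/W)&\text{if }X\le x_0W,\\ \kappa X&\text{otherwise.}\end{cases}$$
The line $\kappa x$ is tangent to $v$ at $x_0$. Hence $\Psi$ is the perspective of a convex function, and is jointly convex. Also $\Psi(W,X)\ge\max\{W,\kappa X\}$.

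## 3 Submodular and XOS Rewards

**Theorem 3.1 (Lifting Theorem for Confidential Schemes).** *If $f$ is XOS, every confidential scheme has value at most $\rho^\star\cdot\mathrm{OPT}$. Moreover, given a scheme of value $V$ and $\delta>0$, one can compute a contract and a PNE with principal utility at least $(1-\delta)V/\rho^\star$. The number of real arithmetic operations (including square roots), value queries and demand queries is polynomial in $n$, $m$, $1/\delta$ and the support size.*

Sections 3.1 and 3.2 give the two main lemmas. Section 3.3 proves the bound, and Section 3.4 gives the algorithm.

### 3.1 The Merging Lemma

We use two kinds of single-agent instances.

- The *solo instance* of agent $i$ keeps only the actions $A_i$. A best response to the share $x$ is a PNE of the contract that pays $x$ to $i$ and nothing to the others.
- Given a probability vector $\vec r$, the *merged instance* gives all actions to one agent, at cost $c(j)/r_i$ for $j\in A_i$. Actions of infinite cost are removed. A best response to $x$ is a PNE of the contract $x\vec r$. Indeed, if $r_i>0$, a deviation changes the utility of agent $i$ by $r_i$ times the change for the merged agent. If $r_i=0$, agent $i$ is unpaid and incurs no cost.

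So none of these instances gives the principal more than $\mathrm{OPT}$. Fix any $U>0$ with $U\ge\mathrm{OPT}$, and divide $f$ and $c$ by $U$. Now none gives her more than $1$, and it suffices to prove that every scheme has value at most $\rho^\star$. Write
$$H_i(x)=\max_{T\subseteq A_i}\big(xf(T)-c(T)\big).$$

**Lemma 3.2 (Merging Lemma).** *For every profile $S$:*

1. $f(S)\le G\big(\sum_i\sqrt{c(S_i)}\big)$.
2. *If $\alpha\in[0,1]$ and $0\le a\le f(S_i)$, then $\alpha a-c(S_i)-H_i(\alpha)\le-\ell((1-\alpha)a)$.*

*Proof.* Consider a solo or merged instance with cost function $c'$, and let $H(x)=\max_T(xf(T)-c'(T))$. This function is piecewise linear with $H(0)=0$. Its slope at $x$ is the reward of a best response, which is at most $1/(1-x)$.

Let $\alpha<1$, $\eta\in(0,1]$ and $x=1-(1-\alpha)\eta$. For every $T$ and $0\le a\le f(T)$,
$$\alpha a+(1-\eta)(1-\alpha)a-c'(T)=xa-c'(T)\le H(x)\le H(\alpha)+\int_\alpha^x\frac{dt}{1-t}=H(\alpha)-\ln\eta.$$
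Optimizing over $\eta$ gives $\alpha a-c'(T)-H(\alpha)\le-\ell((1-\alpha)a)$. For $\alpha=1$ this is immediate. Applied to a solo instance, it is part 2.

For part 1, let $z=\sum_i\sqrt{c(S_i)}$ and $r_i=\sqrt{c(S_i)}/z$, with $\vec r$ arbitrary if $z=0$. In the merged instance, $c'(S)=z^2$. Taking $\alpha=0$ gives $\ell(f(S))\le z^2$. ∎

### 3.2 The Sampling Lemma

For each pair $(\vec\alpha,S)$ in the support of the scheme, fix a clause of $f$ that is tight at $S$. Let $a_i$ be its value on $S_i$, and put $c_i=c(S_i)$ and $z_i=\sqrt{c_i}$. Then $\sum_ia_i=f(S)$. Applying Lemma 3.2 to $\bigcup_{i\in B}S_i$ gives
$$\sum_{i\in B}a_i\le G\Big(\sum_{i\in B}z_i\Big)\qquad\text{for every }B\subseteq[n].\tag{4}$$

Call agent $i$ *small* if $\alpha_i\le\frac13$, and *large* otherwise. Let $\sigma$ be the total share of the small agents, and define
$$Q(\gamma)=\sum_{i\text{ small}}\Big[\gamma a_i-\frac{\mu c_i}{\alpha_i}+\theta(\alpha_ia_i-c_i)\Big].$$

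**Lemma 3.3 (Sampling Lemma).** *Let $\gamma\ge0$, $\gamma+\theta\sigma\le W\le1.89$ and $X\le P$. Suppose that either*

*(a) $X\ge\sigma\max\{\gamma,0.72\}^2/\mu$, or*

*(b) $\gamma<1+\mu$ and $X\ge P\sigma/(1+\mu-\gamma)$.*

*Then $Q(\gamma)\le\Psi(W,X)$.*

*Proof.* All sums are over small agents. If $\sigma=0$, their costs vanish and (4) gives $Q(\gamma)\le\gamma\le W$. So assume $\sigma>0$.

Put $\zeta=0.9266$ and $K(\alpha)=(\gamma+\theta\alpha)^2/(\mu+\zeta\alpha)$. We first show that
$$\sum_i\alpha_iK(\alpha_i)\le X.\tag{5}$$
Since $K$ is convex, it suffices to bound $K(0)$ and $K(\frac13)$ by $X/\sigma$. Under (a), this follows from
$$\Big(1+\frac{\theta}{3\cdot0.72}\Big)^2<2.717<1+\frac{\zeta}{3\mu}.$$
Under (b), the AM–GM inequality gives
$$(1+\mu-\gamma)K(0)\le\frac{4(1+\mu)^3}{27\mu}=P,\qquad(1+\mu-\gamma)K(\tfrac13)\le\frac{4(1+\mu+\theta/3)^3}{27(\mu+\zeta/3)}<\frac{0.6609}{0.4883}<P.$$

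Now let $W'=\max\{W,X/x_0\}$ and $x=X/W'$, so that $\Psi(W,X)=W'v(x)$. We have $W'\le P/x_0<1.8935$, and therefore $\zeta+W'/4\le\theta$.

Form a random set $B$ by including each small agent with probability $q_i=(\gamma+\theta\alpha_i)/W'\le1$, pairwise independently. Let $Z=\sum_{i\in B}z_i$. By (4), the bound $G''\le2$, and (2),
$$\sum_iq_ia_i\le\mathbf E[G(Z)]\le G(\mathbf EZ)+\operatorname{Var}Z\le v(x)+\frac1x\Big(\sum_iq_iz_i\Big)^2+\frac14\sum_ic_i.$$
By Cauchy–Schwarz and (5),
$$\Big(W'\sum_iq_iz_i\Big)^2\le X\sum_i\Big(\frac{\mu c_i}{\alpha_i}+\zeta c_i\Big).$$
Multiplying the previous bound by $W'$ thus gives
$$\sum_i(\gamma+\theta\alpha_i)a_i\le W'v(x)+\sum_i\Big(\frac{\mu c_i}{\alpha_i}+\theta c_i\Big),$$
which is the claim. ∎

### 3.3 Proof of Theorem 3.1

We use two deviations. The first is to take no action. Since $f(S)-f(S_{-i})\le a_i$, condition (1) gives
$$\mathbf E[\alpha_ia_i-c_i\mid\alpha_i]\ge0,\qquad\mathbf E[a_i-c_i/\alpha_i\mid\alpha_i]\ge0.\tag{6}$$

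The second is to take a best response to $\alpha_i$ in the solo instance. By monotonicity, this earns at least $H_i(\alpha_i)$ whatever the others do. Hence $\mathbf E[\alpha_if(S)-c_i-H_i(\alpha_i)\mid\alpha_i]\ge0$, and part 2 of Lemma 3.2 gives
$$\mathbf E\big[\alpha_i(f(S)-a_i)-\ell((1-\alpha_i)a_i)\mid\alpha_i\big]\ge0.\tag{7}$$

For functions $\lambda,\nu:(\frac13,1]\to\mathbb R_{\ge0}$, define
$$\begin{aligned}\mathcal L={}&\Big(1-\sum_i\alpha_i\Big)f(S)+\sum_{i\text{ small}}\Big[\mu\Big(a_i-\frac{c_i}{\alpha_i}\Big)+\theta(\alpha_ia_i-c_i)\Big]\\&+\sum_{i\text{ large}}\Big[\lambda(\alpha_i)(\alpha_ia_i-c_i)+\nu(\alpha_i)\big(\alpha_i(f(S)-a_i)-\ell((1-\alpha_i)a_i)\big)\Big].\end{aligned}$$
The multipliers of agent $i$ depend only on $\alpha_i$. By (6) and (7), the value of the scheme is therefore at most $\mathbf E[\mathcal L]$. The bound in the theorem follows from the next proposition.

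**Proposition 3.4.** *For the functions $\lambda,\nu$ specified in Appendix A, every realization satisfies $\mathcal L\le\rho^\star$.*

*Proof.* The shares sum to at most one, so at most two agents are large.

**Case A: No agent is large.** Then $\mathcal L=Q(1+\mu-\sigma)$. If $\sigma=0$, this is at most $1+\mu$ by (4). Otherwise, apply Lemma 3.3(b) with $W=1.6$ and $X=P$. Since $P>1.6x_0$, we get $\mathcal L\le\kappa P=\rho^\star$.

**Cases B and C: One or two agents are large.** These are proved in Appendix A. ∎

### 3.4 Tractability and Learning Agents

We now prove the algorithmic part of Theorem 3.1. The argument above, including the appendix, uses the normalization only for the solo instances and for the merged instances behind (4). For each realization, (4) is applied only to the following sets:

- singletons;
- the set of all agents, and the set of small agents;
- the outcomes of one random set $B$, whose probabilities $q_i$ are explicit functions of $\vec\alpha$.

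To generate $B$, take independent uniform $\xi,\xi'\in[0,1)$, and include $i$ if the fractional part of $\xi+i\xi'$ is below $q_i$. These events are pairwise independent. The outcomes correspond to the cells of an arrangement of $O(n^2)$ lines, so they can be listed in polynomial time.

This gives a polynomial list of single-agent instances. The proof works for any $U>0$ that bounds their optimal principal utilities, so one of them has optimum at least $V/\rho^\star$.

By [DEFK25a, Section 4.1], the single-agent problem with a monotone reward and additive costs has an FPTAS using value and demand queries. It returns a $(1-\delta)$-optimal contract together with a best response. We run it on every listed instance, excluding removed actions by prohibitive prices. We then convert the best result into a PNE as in Section 3.1. This completes the proof of Theorem 3.1. ∎

The theorem also limits what a principal can gain by changing the contract over time.

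**Corollary 3.5.** *Let $f$ be XOS. Suppose the principal adaptively picks, in each round, a contract from a finite set of contracts with total share at most one. Suppose that, for every agent and every share, the agent's external regret on those of the first $t$ rounds in which he is offered that share is $o(t)$. Then the principal's average utility is at most $\rho^\star\cdot\mathrm{OPT}+o(1)$.*

*Proof.* The empirical distributions of $(\vec\alpha,S)$ lie in a compact simplex, and each of their limit points satisfies (1). ∎

## 4 Tightness

**Theorem 4.1 (Tightness Theorem).** *For every $\rho<\rho^\star$, there is an instance with XOS rewards and a confidential scheme of value more than $\rho\cdot\mathrm{OPT}$.*

In the construction, a worker who receives an offer does not know whether he is the only helper of a highly paid agent or one member of an underpaid team. His surplus incentive in the first role covers his deficit in the second.

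*Proof.* Put
$$s=\frac{1+\mu}3,\qquad F=\frac{4\kappa s^2}\mu,\qquad z^\star=\frac F{2\sqrt\kappa}\approx2.70,\qquad C^\star=\frac{(z^\star)^2}s=\frac{sF}\mu>F.$$
By (3), $\rho^\star=sF=(1-s)F-\mu(C^\star-F)$. Define $\pi^\star\in(0,1)$ by $\pi^\star=(1-\pi^\star)(C^\star-F)$. Then
$$\pi^\star\rho_0+(1-\pi^\star)(1-s)F=\pi^\star(\rho_0+\mu)+(1-\pi^\star)\rho^\star=\rho^\star.\tag{8}$$

The equality case of (2) and AM–GM give $G(z)\ge2\sqrt\kappa\,z$. Equality holds at $z_0=x_0\sqrt\kappa\approx1.12$. Let $\hat G$ equal $G$ on $[0,z_0]$ and $2\sqrt\kappa\,z$ beyond $z_0$. Then $\hat G$ is convex and differentiable, $\sqrt2\le\hat G'\le2\sqrt\kappa$, and $\hat G(z)/z$ is nonincreasing. Moreover,
$$\hat G(z)\big(1-2z/\hat G'(z)\big)\le1.\tag{9}$$
Indeed, the left side equals $1$ up to $z_0$. After that it equals $2\sqrt\kappa\,z-2z^2$, which is decreasing because $x_0>\frac12$.

**The instance.** Fix $\eta>0$, $y^\star\in(1,\rho_0)$, $\pi\in(\pi^\star,1)$ and an integer $J\ge1$. Then choose $\varepsilon>0$ small, then $N$ large, and then $M$ large. The agents are $0,1,\dots,N$. The actions are split into $M+1$ components, and $f$ is the maximum of the components' rewards.

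- *The leader component.* Take a finite grid in $[1/e,y^\star]$ that contains both endpoints and has consecutive ratios at most $1+\eta$. For every grid point $y$ and label $j\in[M]$, agent $0$ has an action $(y,j)$ of cost $y/\varepsilon-2-\ln y$. These costs exceed $2$ for small $\varepsilon$. Every agent $i\ge1$ has one helping action for each label, of cost $1/M$. For each $(y,j,i)$, one clause gives $y/\varepsilon$ to $(y,j)$ and $1$ to the helping action of $i$ with label $j$.
- *The $M$ team components.* Let $\Delta=z^\star/(NJ)$. In each of these components, every agent $i\ge1$ has $J$ actions, with costs $\Delta^2,3\Delta^2,\dots,(2J-1)\Delta^2$. A nonempty set $S$ has reward $\hat G(\Delta|S|)$. This is XOS because it is monotone and the reward per action is nonincreasing.

Thus $f$ is XOS.

**Claim 4.2.** $\mathrm{OPT}\le\max\{(1+\eta)(1+3\varepsilon),\ 1+z^\star F/J\}$.

*Proof.* All costs are positive, so a PNE uses only actions in one component that attains the maximum.

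Consider a PNE $S$ in a team component, and let $z=\Delta|S|$. If $|S|\le1$, its reward is at most $\hat G(\Delta)\le1+F/J$. Otherwise, an agent with $t_i\ge1$ actions can save at least $(2t_i-1)\Delta^2$ by dropping one. Doing so lowers the reward by at most $\Delta\hat G'(z)$. Hence $\sum_i\alpha_i\ge(2z-N\Delta)/\hat G'(z)$. By (9), the principal gets at most $1+N\Delta F=1+z^\star F/J$.

In the leader component, agent $0$ takes at most one action. If he takes none, the reward is at most $1$. Otherwise, let his action be $(y,j)$ and write $\alpha_0=1-\varepsilon t$. Let $\beta\in\{0,1\}$ indicate whether someone helps with label $j$. His utility is
$$2+\ln y-ty+\alpha_0\beta.$$
If $y=1/e$, comparison with taking no action gives $ty\le1$. Otherwise, let $y'$ be the preceding grid point. Comparison with $(y',j)$ gives $t\le\ln(y/y')/(y-y')\le1/y'$. In both cases $ty\le1+\eta$. The principal therefore gets at most $\varepsilon t(y/\varepsilon+1)\le(1+\eta)(1+3\varepsilon)$. ∎

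**The scheme.** Agents who are not mentioned get share $0$ and take no action.

- With probability $\pi$, choose $i\in[N]$ and $j\in[M]$ uniformly. Agent $0$ gets share $1-\varepsilon$ and takes $(y^\star,j)$. Agent $i$ gets share $s/N$ and helps with label $j$.
- With probability $1-\pi$, choose a team component uniformly. Every agent $i\ge1$ gets share $s/N$ and takes all of his actions in that component.

**Claim 4.3.** *This is a confidential scheme.*

*Proof.* The shares sum to at most one when $N\ge s/\varepsilon$. Condition (1) is immediate for the share $0$.

Given share $1-\varepsilon$, agent $0$ earns $3-\varepsilon+\ln y^\star-y^\star$. Since $y^\star-\ln y^\star<2$, this exceeds $1+1/M$ for small $\varepsilon$ and large $M$. A fixed single action matches the helper's label with probability $1/M$, so it earns at most $2+\ln y-y+1/M\le1+1/M$. Taking no action earns less than $1$. With two or more actions, the one with the largest $y$ yields utility at most $2$, and each further action costs more than $2$.

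Now consider agent $i\ge1$ with share $s/N$. Measure his utility relative to taking no action, and multiply it by the probability of this offer. His marginal contribution is $1$ as a helper and $F/N$ in a team. Following the scheme thus yields
$$\frac{s}{N^2}\big(\pi-(1-\pi)(C^\star-F)\big)-\frac{\pi}{NM}.$$
The first term is positive and does not depend on $M$.

In a fixed deviation, his actions outside the chosen component do not affect the maximum defining $f$. Each helping action gains at most $\pi/(NM)$ and costs at least that much. Taking $t_k$ actions in team component $k$ costs at least $e_k^2$, where $e_k=t_k\Delta$. So the deviation yields at most
$$(1-\pi)\sum_{k=1}^M\Big(\frac{2\sqrt\kappa\,e_k}M-e_k^2\Big)\le\frac\kappa M.$$
For large $M$, following the scheme is better. ∎

The value of the scheme is $\pi(\varepsilon-s/N)(y^\star/\varepsilon+1)+(1-\pi)(1-s)F$. For large $N$, this is at least $\pi y^\star+(1-\pi)(1-s)F$. By (8), we can make this quantity arbitrarily close to $\rho^\star$, while the bound of Claim 4.2 is arbitrarily close to $1$. ∎

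## 5 Beyond Confidential Schemes

We show that neither assumption in Definition 2.1 can be dropped.

**Proposition 5.1 (Hidden Shares).** *Suppose each agent sees his recommended action but not his share. Then the gap can be $\sqrt n/2$, even with submodular rewards, one action per agent, and total share at most one.*

*Proof.* Let $f(S)=1+|S|/\sqrt n$ for $S\ne\emptyset$, and let every action cost $1/n$. In a PNE with $t\ge2$ workers, each needs a share of at least $1/\sqrt n$. The principal then gets at most $(1-t/\sqrt n)(1+t/\sqrt n)\le1$. Hence $\mathrm{OPT}\le1+1/\sqrt n$.

With probability $\frac12$, ask everyone to work and pay nothing. Otherwise, ask one uniformly random agent to work and give him share $1$. An agent who is asked to work obeys, because
$$\frac1{2n}\Big(1+\frac1{\sqrt n}\Big)\ge\Big(\frac12+\frac1{2n}\Big)\frac1n.$$
An agent who is asked not to work is unpaid, so he also obeys. The principal earns $(1+\sqrt n)/2$. ∎

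**Proposition 5.2 (Overspending).** *Suppose (1) holds, but the contracts may be arbitrary vectors in $[0,1]^n$. Then the gap can be $\Omega(\log m)$, even with two agents and XOS rewards.*

*Proof.* Fix an integer $J\ge1$, let $Y=e^J$ and $w=\lceil Y\rceil$, and take $\varepsilon$ small. For every $y\in\{e^{1-w},e^{2-w},\dots,e^J\}$, each agent has a *ladder action* of value $y/\varepsilon$ and cost $y/\varepsilon-w-\ln y$. Each also has a *joint action* whose value and cost are both $D=\varepsilon^{-1/2}$. The reward is the larger of the highest ladder value taken and the total joint value taken. Thus $m=O(e^J)$.

A PNE with a joint action requires a share of $1$. Any other nonempty PNE consists of one ladder action. Comparing it with the rung below, or with no action, as in Claim 4.2, gives $\mathrm{OPT}\le e/(e-1)$.

For each agent, with probability $\pi$, offer $1-\varepsilon$ to him alone and recommend his top action. With the remaining probability $q=1-2\pi$, offer $1-\varepsilon$ to both agents and recommend the joint actions. Choose $q$ so that
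$$q(1-2\varepsilon)D=\pi(Y-\ln Y).$$
Then $q\to0$ as $\varepsilon\to0$.

Multiply an agent's conditional utility by the probability of his positive offer. Following the scheme yields $\pi(w+\ln Y-Y)+q(1-2\varepsilon)D=\pi w$. Every ladder value exceeds $2D$, so a deviation containing a ladder action yields at most $(\pi+q)(w-1)$. Any other deviation yields at most $qD$. Both bounds are below $\pi w$ for small $\varepsilon$, so (1) holds.

The principal earns $2\pi Y-2q(1-2\varepsilon)D=2\pi\ln Y$, which tends to $J$. ∎

## References

- [BFN10] M. Babaioff, M. Feldman, N. Nisan. Mixed strategies in combinatorial agency. *JAIR* 38, 2010.
- [CBCG24] F. Cacciamani, M. Bernasconi, M. Castiglioni, N. Gatti. Multi-agent contract design beyond binary actions. arXiv:2402.13824.
- [DEFK23] P. Dütting, T. Ezra, M. Feldman, T. Kesselheim. Multi-agent contracts. STOC 2023.
- [DEFK25a] P. Dütting, T. Ezra, M. Feldman, T. Kesselheim. Multi-agent combinatorial contracts. SODA 2025; arXiv:2405.08260.
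- [DEFK25b] P. Dütting, T. Ezra, M. Feldman, T. Kesselheim. Black-box lifting and robustness theorems for multi-agent contracts. arXiv:2511.19358.
- [DLTW26] P. Dütting, Y. Li, I. Talgam-Cohen, J. Wu. Transparency in team contracts. arXiv:2611.07494.
- [DRT19] P. Dütting, T. Roughgarden, I. Talgam-Cohen. Simple versus optimal contracts. EC 2019.
- [EFMS26] T. Ezra, M. Feldman, M. Molina, M. Schlesinger. Sources of complexity in multi-agent combinatorial contracts. arXiv:2611.41397.
- [HLR21] M. Halac, E. Lipnowski, D. Rappoport. Rank uncertainty in organizations. *American Economic Review* 111(3), 2021.
- [RO10] D. Rahman, I. Obara. Mediated partnerships. *Econometrica* 78(1), 2010.
- [VDPP24] R. Deo-Campo Vuong, S. Dughmi, N. Patel, A. Prasad. On supermodular contracts and dense subgraphs. SODA 2024.

## Appendix A: Proof of Proposition 3.4

### A.1 The Multipliers

For a large share $\alpha=1-\varepsilon$, take the first row of Table 2 whose range contains $\varepsilon$. Set
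$$\Lambda=1+b,\qquad\lambda=\max\{0,\ b+d/\alpha\},\qquad\nu=\Lambda-\lambda,\qquad g=1+\mu-d.$$
Then $\lambda,\nu\ge0$ and $\nu\alpha\le\alpha-d$, with equality in row 9. The remaining columns are used only in the analysis.

| Row | Range of $\varepsilon$ | $b$ | $d$ | $w$ | $k$ | $\tau_1$ | $\tau_2$ | $p$ |
|---|---|---|---|---|---|---|---|---|
| 1 | $[0,\,0.10]$ | $\frac1{\rho_0-1}$ | $-b$ | – | – | 0 | 1/3 | 0.10 |
| 2 | $[0.10,\,0.13]$ | 0.35 | −0.315 | – | – | 0 | 1/3 | 0.13 |
| 3 | $[0.13,\,0.14]$ | 0.39 | −0.22 | 0.134 | 2.5 | 0.10 | 1/3 | 0.14 |
| 4 | $[0.14,\,0.16]$ | 0.40 | −0.12 | 0.257 | 2.5 | 0.11 | 1/3 | 0.16 |
| 5 | $[0.16,\,0.19]$ | 0.35 | −0.05 | 0.28 | 2.5 | 0.11 | 1/3 | 0.19 |
| 6 | $[0.19,\,0.23]$ | 0.32 | 0 | 0.28 | 2.5 | 0.10 | 1/3 | 0.22 |
| 7 | $[0.23,\,0.27]$ | 0.32 | 0.05 | 0.27 | 2.5 | 0.10 | 1/3 | 0.22 |
| 8 | $[0.27,\,1/3]$ | 0.32 | 0.12 | 0.27 | 2.5 | 0.10 | 1/3 | 0.22 |
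| 9 | $[1/3,\,2/3]$ | 0.40 | 0.30 | 0.28 | 3 | 0.12 | 0.23 | – |

*Table 2. Throughout rows 3–9 we have $w\le\lambda$, $wk<1$ and $w/k<\mu$.*

Fix a large agent with $\varepsilon>0$, and write $a,c$ for his $a_i,c_i$. Put $L=\ln(1/\varepsilon)$ and $\varphi(\tau)=\Lambda\ln\frac{\Lambda}{b+\tau}$. For $t\in[0,\varepsilon]$, let
$$R(t)=(\varepsilon-t)a+\lambda(\alpha a-c)-\nu\,\ell(\varepsilon a).$$

Given $u\in[0,t]$, put
$$\eta=\frac{b\varepsilon+t-u}{\Lambda-u}\in(0,\varepsilon],\qquad\ell_\eta(y)=(1-\eta)y+\ln\eta\le\ell(y).$$
The definition of $\ell$ also gives $\ell(\varepsilon a)\ge(\varepsilon-\eta)a+\ln(\eta/\varepsilon)$. Substitute this into $R(t)$, and add and subtract $(\lambda-u)\ell_\eta(a)$. The remaining coefficient of $a$ is $(\Lambda-u)\eta-b\varepsilon-t+u=0$, so
$$R(t)\le(\Lambda-u)\ln\frac\varepsilon\eta+(\lambda-u)L-\big[\lambda c-(\lambda-u)\ell_\eta(a)\big].\tag{10}$$
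By (4), $c\ge\ell(a)\ge\ell_\eta(a)$. Taking $u=0$ therefore gives
$$R(t)\le\varphi(t/\varepsilon)+\lambda L.\tag{11}$$

Within each row, $\lambda L$ is convex in $\varepsilon$. Indeed,
$$\lambda L=\max\Big\{0,\ d+\sum_{j\ge1}\Big(\frac bj+\frac d{j+1}\Big)\alpha^j\Big\},$$
and the coefficients in the sum are nonnegative because $d\ge-b$.

### A.2 Case B: One Large Agent

Let $h=\sum_{i\text{ small}}a_i$ and $C=\sum_{i\text{ small}}c_i/\alpha_i$. Cauchy–Schwarz gives $(\sum_{i\text{ small}}z_i)^2\le\sigma C$.

We will use the following estimate in both remaining cases. If $\Gamma,\mu'>0$ and $\sigma\Gamma<\mu'$, then
$$\Gamma h-\mu'C+\theta\sum_{i\text{ small}}(\alpha_ia_i-c_i)\le\Gamma\,v(\sigma\Gamma/\mu')-\theta\ln(1-\sigma).\tag{12}$$
To see this, apply (4) and (2) to the small agents with $x=\sigma\Gamma/\mu'$, which bounds the first two terms. If $\sigma=0$, use $h\le1$ instead. Applying (4) and (2) to agent $i$ alone, with $x=\alpha_i$, gives $\alpha_ia_i-c_i\le-\ln(1-\alpha_i)$. Finally, $\prod_{i\text{ small}}(1-\alpha_i)\ge1-\sigma$.

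Now suppose that exactly one agent is large. If $\varepsilon=0$, then $\sigma=\lambda=0$ and $\mathcal L=(\nu+\mu)h\le g<\rho^\star$. Otherwise, write $\sigma=\varepsilon\tau$ with $\tau\in[0,1]$. Since $\varepsilon+\nu\alpha+\mu\le g$,
$$\mathcal L\le R(\sigma)+Q(g-\sigma).$$
We bound this expression on three ranges of $\tau$.

**The range $[0,\tau_1]$, in rows 3–9.** Here $k\sigma<1$. Applying (4) to all agents and using Cauchy–Schwarz gives
$$\ell(a+h)\le\big(\sqrt c+\sqrt{\sigma C}\big)^2\le\frac c{1-k\sigma}+\frac Ck.$$
Hence $c\ge(1-k\sigma)\ell_\eta(a+h)-C/k$. Use this bound with weight $w$, and use $c\ge\ell_\eta(a)$ with weight $\lambda-w$. For $t=\sigma$ and $u=wk\sigma$, the bracket in (10) is then at least
$$w(1-k\sigma)(1-\eta)h-wC/k.$$

After adding $Q(g-\sigma)$, the coefficient of $C$ is $-(\mu-w/k)$. The coefficient of $h$ is
$$g-w-(\sigma-u)+w(1-k\sigma)\eta\ \le\ \Gamma:=g-w+\frac{wb\varepsilon}\Lambda.$$
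Here we used $(1-k\sigma)\eta\le(b\varepsilon+\sigma-u)/\Lambda$ and $w\le\Lambda$. By (12), $\mathcal L$ is at most
$$T_0=(\Lambda-u)\ln\frac{\Lambda-u}{b+(1-wk)\tau}+(\lambda-u)L+\Gamma\,v\Big(\frac{\sigma\Gamma}{\mu-w/k}\Big)-\theta\ln(1-\sigma).$$
The argument of $v$ is below $0.61$ throughout these ranges.

**The ranges $[\tau_1,\tau_2]$ and $[\tau_2,1]$.** On these two ranges we use, respectively, $T_1$ and $T_2$, defined by
$$T_j=\varphi(\tau)+\lambda L+\Psi(g+0.4\sigma,\ X_j),$$
where
$$X_1=\frac{g^2\sigma}\mu,\qquad X_2=\begin{cases}(g-p)\big((g-3p)\sigma+2p^2\big)/\mu&\text{in rows 1–8},\\ P(1+\sigma/d)/4&\text{in row 9}.\end{cases}$$

We check the hypotheses of Lemma 3.3 with $\gamma=g-\sigma\ge0$ and $W=g+0.4\sigma<1.7$.

- The number $X_1$ satisfies (a), since $g\ge0.72$.
- In rows 1–8, $X_2$ satisfies (a). Indeed, $g-\sigma\ge0.72$ and $\mu X_2-\sigma(g-\sigma)^2=(\sigma-p)^2(2g-2p-\sigma)\ge0$.
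- In row 9, $X_2$ satisfies (b), since $(d+\sigma)^2\ge4d\sigma$.

We show below that $T_j\le\rho^\star$. Since $\kappa X_j\le T_j$, this gives the last hypothesis, $X_j\le P$. Lemma 3.3 and (11) then yield $\mathcal L\le T_j$.

**Reduction to corners.** Fix a row and substitute $\sigma=\varepsilon\tau$ and $u=wk\varepsilon\tau$. Each of $T_0,T_1,T_2$ is convex in $\varepsilon$ for fixed $\tau$, and convex in $\tau$ for fixed $\varepsilon$.

For $T_1$ and $T_2$, this follows from the convexity of $\varphi$, $\lambda L$ and $\Psi$, because both arguments of $\Psi$ are affine in $\sigma$. For $T_0$, consider its four terms.

- The first is the jointly convex function $x\ln(x/y)$, with arguments that are affine in each variable.
- The second equals $\lambda L+wk\tau\,\varepsilon\ln\varepsilon$.
- The last two are power series in $\varepsilon$ and $\tau$ with nonnegative coefficients.

Each function therefore attains its maximum at a corner of its rectangle. Table 3 lists the largest of the four corner values, rounded up.

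| Row | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $T_0$ on $[0,\tau_1]$ | – | – | 3.317 | 3.319 | 3.316 | 3.315 | 3.311 | 3.313 | 3.314 |
| $T_1$ on $[\tau_1,\tau_2]$ | $\rho^\star$ | 3.317 | 3.210 | 3.310 | 3.303 | 3.311 | 3.307 | 3.311 | 3.316 |
| $T_2$ on $[\tau_2,1]$ | 3.268 | 3.312 | 3.303 | 3.314 | 3.288 | 3.310 | 3.291 | 3.191 | 3.279 |

*Table 3. For example, in row 5 at $(\varepsilon,\tau)=(0.16,0.11)$, the four terms of $T_0$ are approximately $1.6730$, $0.5097$, $1.1064$ and $0.0249$.*

The entry $\rho^\star$ is exact. In row 1 at $\tau=0$, we have $\lambda=0$, $\Lambda/b=\rho_0$ and $g=\Lambda+\mu$. Thus
$$T_1=\Lambda(1+\ln\rho_0)+\mu=\Lambda(\rho_0-1)+\mu=\rho_0+\mu.$$
The other two corners of that rectangle give less than $2.87$. Every other entry is below $3.32<\rho^\star$, which proves Case B.

### A.3 Case C: Two Large Agents

Both large shares lie in $(\frac13,\frac23)$, so both agents use row 9. In particular, $\nu\alpha=\alpha-0.3$ for each of them. Also $\sigma<\frac13$. Writing $R_1,R_2$ for their functions $R$ and collecting terms gives
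$$\mathcal L=R_1(\sigma+0.3)+R_2(\sigma+0.3)+Q(0.4+\mu-\sigma).$$

For either agent, $\tau=(\sigma+0.3)/\varepsilon$ lies in $[0.45,1]$, because $\varepsilon<\frac23$ and the other large share exceeds $0.3$. By convexity and evaluation at the endpoints,
$$\varphi(\tau)\le1.28(1-\tau)\ \text{ on }[0.45,1],\qquad\lambda L\le1.341-1.22\,\varepsilon\ \text{ on }[\tfrac13,\tfrac23].$$
By (11) and AM–GM, each of the first two terms of $\mathcal L$ is at most
$$2.621-\frac{0.384}\varepsilon-1.22\,\varepsilon-1.92\,\sigma\le1.26-1.92\,\sigma.$$

For the last term, apply (12) with $\mu'=\mu$ and $\Gamma=0.58-\sigma\ge0.4+\mu-\sigma$. We have $\sigma\Gamma/\mu\le0.29^2/\mu<0.47$ and $v(0.47)<1.36$. Also $-\theta\ln(1-\sigma)\le2.1\,\sigma$. Hence this term is at most $0.79+2.1\,\sigma$.

Adding the three bounds gives $\mathcal L\le3.31<\rho^\star$. This completes the proof of Proposition 3.4. ∎
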